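\documentclass[11pt]{amsart}
\usepackage{amssymb, tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\Flow}{Flow}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Mxi}{(M,\xi)}
\newcommand{\Sdom}{(\Sigma,\beta)}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Connect sum cobordisms without corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Avdek's theorem that a Liouville connect sum is realized by an exact symplectic cobordism, which is Weinstein when the hypersurface is. The contact form on the neck of the sum is the restriction of a Liouville form on a solid tube. We glue this tube to the region below a graph in the symplectization. The result has no corners, its convex boundary is the connect sum by definition, and its Lyapunov function is given by an explicit formula.
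\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}

Throughout, $\Mxi$ is a closed contact manifold of dimension $2n+1\geq 3$, which need not be connected. Contact structures are cooriented, and contact forms respect the coorientation.

\begin{defn}
A \emph{Liouville domain} $\Sdom$ is a compact manifold with a $1$-form $\beta$ such that $d\beta$ is symplectic and the \emph{Liouville field} $X$, defined by $\iota_X d\beta=\beta$, is outwardly transverse to $\partial\Sigma$. An embedding $i:\Sigma\to M$ is a \emph{Liouville embedding} if $i^*\alpha=\beta$ for some contact form $\alpha$ of $\xi$. If $\dim\Sigma=2n$, its image is a \emph{Liouville hypersurface}.
\end{defn}

\subsection{The Liouville connect sum and its cobordism}

Given two disjoint copies of a Liouville hypersurface in $\Mxi$, one may delete a standard neighborhood $\N$ of each and join the two resulting boundaries by a neck $[-T,T]\times\partial\N$. This produces Avdek's \emph{Liouville connect sum} $\#_{\Sdom}\Mxi$, whose definition we recall in Section \ref{Sec:Sum}. We prove the main theorem of \cite{Avdek}.

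\begin{thm}[Avdek]\label{Thm:Main}
Let $\Sdom$ be a Liouville domain of dimension $2n$, and let $i_1,i_2$ be Liouville embeddings of it into $\Mxi$ whose images do not meet.
\begin{enumerate}
\item Some exact symplectic cobordism $(W,\lambda)$ has concave boundary $\Mxi$ and convex boundary $\#_{\Sdom}\Mxi$.
\item If $\Sdom$ is Weinstein with Morse function $f$, then $(W,\lambda)$ is Weinstein. Its Morse function has one critical point of index $m+1$ for each critical point of $f$ of index $m$, and no others.
\end{enumerate}
\end{thm}

The hypothesis in (2) is sometimes understood up to homotopy of $\beta$. Proposition \ref{Prop:Homotopy} covers that reading too. Beyond elementary differential topology, the only result we use is Gray's stability theorem.

\subsection{Outline of the main construction}

On $\N$ the contact form is $dz+\beta$. On the neck, the sum is defined by
\[
\lambda_G=\beta-z\,du+G(u)\,dz,
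\]
where $G$ passes slowly from $1$ to $-1$. The same expression is a Liouville form on the solid tube $[-T,T]\times\N$. Where $G=\pm1$, the tube is a piece of the symplectization of $M$, namely the region below a graph over $\N$. We extend that graph over the rest of $M$ and let $W$ be the union of the tube and the region below the graph. See Figure \ref{Fig:W}. Nothing remains to be smoothed, and the convex boundary already carries the form which defines the sum. In the Weinstein case the symplectization coordinate extends over the tube as the Lyapunov function
\[
\int_{-T}^{u}G+(1-G^2)(z^2+f).
\]

\begin{figure}[h]
\begin{tikzpicture}[scale=.75]
\fill[gray!20] (0,0) -- (0,.6) .. controls (1.4,.6) and (1.7,.8) .. (1.7,1.8)
  arc (180:0:2.3) .. controls (6.3,.8) and (6.6,.6) .. (8,.6) -- (8,0) -- cycle;
\filldraw[fill=white, thick] (2.7,1.8) arc (180:0:1.3)
  .. controls (5.3,.8) and (5,.6) .. (4,.6) .. controls (3,.6) and (2.7,.8) .. (2.7,1.8);
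\draw[thick] (0,.6) .. controls (1.4,.6) and (1.7,.8) .. (1.7,1.8)
  arc (180:0:2.3) .. controls (6.3,.8) and (6.6,.6) .. (8,.6);
\draw[thick] (0,0) -- (8,0);
\draw[dashed] (1.62,1.2) -- (2.78,1.2) (1.7,1.8) -- (2.7,1.8);
\draw[dashed] (5.22,1.2) -- (6.38,1.2) (5.3,1.8) -- (6.3,1.8);
\node at (4,3.6) {$B$};
\node at (2.2,.45) {$A$};
\node[right] at (8,0) {$M$};
\node[right] at (6.2,3.1) {$\#_{\Sdom}M$};
\end{tikzpicture}
\caption{The region $A$ below a graph and the tube $B$ are open subsets of $W$. They overlap between the dashed lines.}
\label{Fig:W}
\end{figure}

\subsection{Earlier work}

Avdek's proof \cite[\S 4]{Avdek} generalizes Weinstein's handle attachment \cite{Weinstein}. He perturbs the Liouville field of $[-1,1]\times\N$ by a Hamiltonian field, reshapes this handle so that it attaches smoothly, and then compares the new boundary with the sum. The Weinstein statement comes from an induction over a handle decomposition of $\Sigma$. Klukas \cite{Klukas} independently found such a handle, and constructed the cobordism when the hypersurfaces are pages of open books.

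There are two briefer accounts of the Weinstein case. Casals and Etnyre \cite[\S 2.3.1]{CE} attach the product of $\Sigma$ with a two-dimensional $1$-handle. This product has corners, and its convex boundary is matched with the sum by a comparison of local models. They also describe the attaching spheres, which we do not. Eliashberg \cite[\S 2, \S 3.1]{Eliashberg} outlines a gluing of Weinstein pairs, in which the Liouville form is first modified by a cut-off Hamiltonian, the Lyapunov function is adjusted to it, and two domains with corners are then joined.

The proof below needs no Hamiltonian modification, no smoothing of the cobordism, no comparison of boundary models and no handle decomposition. Several of its ingredients are borrowed. The tube, the form $\lambda_G$ on the neck and the shift of indices are from \cite{Avdek}. In the coordinate $u+G(u)$, the planar part of our Liouville field is of the type used by Klukas. The idea of moving the boundary near a hypersurface while keeping the Liouville field fixed appears in Ekholm and Lekili \cite[\S B.3]{EL}, as explained in \cite[\S 2]{Eliashberg}. What we add is the use of $\lambda_G$ itself as the Liouville form, glued to the region below a graph, together with the formula for the Lyapunov function.

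\subsection{Outline}

\textbf{Section \ref{Sec:Definitions}} fixes conventions. \textbf{Section \ref{Sec:Sum}} defines the connect sum and records the two computations on which the definition rests. \textbf{Section \ref{Sec:Cobordism}} proves Theorem \ref{Thm:Main}.

\section{Notation and definitions}\label{Sec:Definitions}

We write $\Flow^t_V$ for the time-$t$ flow of a vector field $V$.

\begin{defn}
An \emph{exact symplectic cobordism} $(W,\lambda)$ is a compact manifold with boundary $\partial_-W\sqcup\partial_+W$, and a $1$-form with $d\lambda$ symplectic, whose Liouville field $Z$ enters transversely through $\partial_-W$ and exits transversely through $\partial_+W$. With the contact structures defined by $\lambda$, these are its \emph{concave} and \emph{convex} boundaries.

It is \emph{Weinstein} if there is a Morse function $\phi$, with $\partial_\pm W$ as regular level sets, such that
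\begin{equation}\label{Eq:Lyapunov}
d\phi(Z)\geq c\,\big(|Z|^2+|d\phi|^2\big)
\end{equation}
for some Riemannian metric and some $c>0$. A \emph{Weinstein domain} is the case $\partial_-W=\emptyset$.
\end{defn}

Inequality \eqref{Eq:Lyapunov} is the usual meaning of ``$Z$ is gradient-like for $\phi$'', or ``$\phi$ is a Lyapunov function for $Z$'' \cite{CiEl}. By compactness it can be checked locally, and it holds near every point where $d\phi(Z)>0$.

Gray's theorem \cite[Theorem 2.2.2]{Geiges} states that any smooth path of contact structures on a closed manifold is induced by an isotopy.

\section{Neighborhoods and the Liouville connect sum}\label{Sec:Sum}

\subsection{Standard neighborhoods}\label{Sec:Neighborhood}

Since the images of $i_1$ and $i_2$ are disjoint, a partition of unity gives one contact form $\alpha$ with $i_1^*\alpha=i_2^*\alpha=\beta$. Its Reeb field $R$ is transverse to both images, because $d\beta$ is nondegenerate. For small $\epsilon>0$ the maps $j_k(z,x)=\Flow_R^z(i_k(x))$ are therefore disjoint embeddings of $[-\epsilon,\epsilon]\times\Sigma$, with $j_k^*\alpha=dz+\beta$. Put
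\[
V=z\partial_z+X,\qquad\text{so that}\qquad \mathcal{L}_V(dz+\beta)=dz+\beta,\quad (dz+\beta)(V)=z.
\]

A \emph{standard neighborhood} $\N$ is obtained by rounding the edges of $[-\epsilon,\epsilon]\times\Sigma$, within a collar of $\partial\Sigma$ on which $X\neq0$. The smooth hypersurface $S=\partial\N$ is required to be invariant under $z\mapsto-z$, with $V$ outwardly transverse to it. For example, as in \cite[\S 2]{Eliashberg}, we may take
\begin{equation}\label{Eq:N}
\N=\{z^2+\rho(x)\leq\epsilon^2\}.
\end{equation}
Here $\rho$ is a nondecreasing function of a collar coordinate, which vanishes outside a thin collar and satisfies $\rho=\epsilon^2$ and $d\rho(X)>0$ on $\partial\Sigma$. Indeed $d(z^2+\rho)(V)=2z^2+d\rho(X)>0$ on $S$.

Fix any standard neighborhood. For $t\geq0$, the map $\psi_t=\Flow_V^{-t}$ embeds $\N$ in itself. We write
\[
K_t=j_1\psi_t(\N)\cup j_2\psi_t(\N)\subset M.
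\]
As $V$ is transverse to $S$, the flow identifies $K_0\setminus\Int K_\delta$ with $[0,\delta]\times(S\sqcup S)$ for each $\delta>0$.

\subsection{Forms on the tube}

Given $T>0$, consider the tube $[-T,T]\times\N$ with coordinates $(u,z,x)$. Set $\tau=T-|u|$, and define a map from $\{u\neq0\}$ to $M$ by
\[
E(u,z,x)=\begin{cases} j_1\psi_\tau(z,x) & u<0,\\ j_2\psi_\tau(-z,x) & u>0.\end{cases}
\]
For a smooth function $G$ of $u$, let $\lambda_G=\beta-z\,du+G(u)\,dz$.

\begin{lemma}\label{Lemma:Ends}
The form $e^\tau E^*\alpha$ equals $\beta-z\,du+dz$ for $u<0$, and $\beta-z\,du-dz$ for $u>0$.
\end{lemma}

\begin{proof}
Let $u<0$, so that $\tau=T+u$. On a slice of constant $u$ we have $E^*\alpha=\psi_\tau^*(dz+\beta)=e^{-\tau}(dz+\beta)$. Also $E_*\partial_u=-(j_1)_*V$, so $(E^*\alpha)(\partial_u)=-z\circ\psi_\tau=-e^{-\tau}z$. The case $u>0$ follows by the substitution $(u,z)\mapsto(-u,-z)$.
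\end{proof}

Let $J$ be the set of $a>-1$ for which $z\partial_z+(1+a)X$ is outwardly transverse to $S$. It is an open interval containing $0$. A \emph{profile} is a smooth function $G$ on $[-T,T]$ which equals $1$ near $-T$, equals $-1$ near $T$, and has $G'\in J$ everywhere. Profiles exist for all large $T$.

\begin{lemma}\label{Lemma:Tube}
If $G$ is a profile, then $d\lambda_G$ is symplectic, and the Liouville field of $\lambda_G$ is
\begin{equation}\label{Eq:Z}
Z=\frac{G\,\partial_u+z\,\partial_z}{1+G'}+X.
\end{equation}
This field is outwardly transverse to $[-T,T]\times S$, on which $\lambda_G$ is therefore a contact form.
\end{lemma}

\begin{proof}
We have $d\lambda_G=(1+G')\,du\wedge dz+d\beta$, which gives \eqref{Eq:Z}. Modulo $\partial_u$, the field $Z$ is a positive multiple of $z\partial_z+(1+G')X$.
\end{proof}

\subsection{The connect sum}

Let $G$ be a profile, and choose $0<\delta<T$ so that $G$ is locally constant on $\{\tau\leq\delta\}$. By Lemma \ref{Lemma:Ends}, $\lambda_G=e^\tau E^*\alpha$ there.

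\begin{defn}\label{Def:Sum}
The \emph{Liouville connect sum} $\#_{\Sdom}\Mxi$ is the union of
\[
(M\setminus K_\delta,\ \xi)\qquad\text{and}\qquad\big((-T,T)\times S,\ \ker\lambda_G\big),
\]
where each point of the second piece with $\tau<\delta$ is identified with its image under $E$.
\end{defn}

Decreasing $\delta$ does not change the result. This is the definition of \cite[\S\S 3.3--3.4]{Avdek}, with the two halves of the neck written in one coordinate. There the form $e^\theta\alpha=\beta-z\,d\theta+dz$, on each collar swept out by $\psi_\theta(S)$, is deformed by slowly cutting off the term $dz$. The two collars are then glued, where that term is absent, by reversing $\theta$ and $z$. In our notation this amounts to using a profile which vanishes near $u=0$. The next lemma lets us use a profile with a simple zero instead.

\begin{lemma}\label{Lemma:Profile}
All profiles on $[-T,T]$ give isotopic contact structures. If there is any profile on $[-T,T]$, then there is one such that
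\begin{equation}\label{Eq:Profile}
G\text{ is odd},\qquad G'\leq0,\qquad G'(0)<0.
\end{equation}
\end{lemma}

\begin{proof}
The profiles form a convex set, so Gray's theorem gives the first claim. If a profile exists, then $-1/T\in J$ by the mean value theorem. Hence $[-1/(T-2\eta),0]\subset J$ for small $\eta>0$. Take the continuous function which falls linearly from $1$ to $-1$ on $[-T+2\eta,T-2\eta]$ and is constant on either side. Convolve it with an even, nonnegative bump function of integral $1$ supported in $[-\eta,\eta]$.
\end{proof}

\section{The cobordism associated to a Liouville connect sum}\label{Sec:Cobordism}

Fix a profile satisfying \eqref{Eq:Profile}, and $\delta$ as in Definition \ref{Def:Sum}.

\subsection{The exact cobordism}\label{Sec:Exact}

We prove Theorem \ref{Thm:Main}(1).

\medskip\noindent\textbf{Step 1: The two pieces.} Extend the $[0,\delta]$-coordinate of the collar $K_0\setminus\Int K_\delta$ to a smooth function $h:M\to(-1,\infty)$ which is negative outside $K_0$ and greater than $\delta$ on $\Int K_\delta$. Thus
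\begin{equation}\label{Eq:h}
\{h\geq t\}=K_t\qquad\text{for }0\leq t\leq\delta.
\end{equation}
Consider the smooth manifolds with boundary
\[
A=\{(t,p)\in[-1,\delta)\times M:\ t\leq h(p)\},\qquad B=(-T,T)\times\N,
\]
with the Liouville forms $e^t\alpha$ and $\lambda_G$ respectively.

\medskip\noindent\textbf{Step 2: Gluing.} By \eqref{Eq:h}, the map $(\tau,E)$ is a diffeomorphism from the open set $B\cap\{\tau<\delta\}$ onto the open set $A\cap\{t>0\}$. By Lemma \ref{Lemma:Ends} it pulls $e^t\alpha$ back to $\lambda_G$. Gluing by this map gives $W=A\cup B$ with a Liouville form $\lambda$.

The functions $t$ and $\tau$ combine to a continuous function on $W$, which is $\leq0$ on $A\setminus B$ and $\geq\delta$ on $B\setminus A$. So $W$ is Hausdorff. It is compact, being the union of $A\cap\{t\leq\delta/2\}$ and $B\cap\{\tau\geq\delta/2\}$.

\medskip\noindent\textbf{Step 3: The boundary.} On $A$ the Liouville field is $\partial_t$. It enters through $\partial_-W=\{-1\}\times M$, where $\lambda$ defines $\xi$. The rest of $\partial W$ consists of
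\begin{itemize}
\item the graph of $h$ over $\{h<\delta\}=M\setminus K_\delta$, on which $\lambda=e^h\alpha$, and
\item the side $(-T,T)\times S$ of the tube, on which $\lambda=\lambda_G$,
\end{itemize}
glued by $E$. This is Definition \ref{Def:Sum}. The Liouville field exits transversely through the graph because it equals $\partial_t$, and through the side of the tube by Lemma \ref{Lemma:Tube}. \qed

\subsection{The Weinstein structure}\label{Sec:Weinstein}

We prove Theorem \ref{Thm:Main}(2). Add a constant to $f$ so that $f>0$.

\medskip\noindent\textbf{Step 1: A Lyapunov function.} Define
\begin{equation}\label{Eq:phi}
\phi=t\quad\text{on }A,\qquad\qquad\phi=\int_{-T}^{u}G+(1-G^2)(z^2+f)\quad\text{on }B.
\end{equation}
On the overlap $G^2=1$, and the integral equals $\tau$ because $G$ is odd. So $\phi$ is a smooth function on $W$. On $A$ we have $d\phi(Z)=1$. On $B$,
\begin{equation}\label{Eq:dphi}
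d\phi=PG\,du+(1-G^2)(2z\,dz+df),\qquad P=1-2G'\cdot(z^2+f)\geq1.
\end{equation}
Since $0<1+G'\leq1$ and $G^2\leq1$, Equation \eqref{Eq:Z} gives
\[
d\phi(Z)\geq G^2+(1-G^2)\big(2z^2+df(X)\big).
\]
This is positive for $u\neq0$. Near $\{u=0\}$ it is at least $G^2+z^2+\frac12df(X)$. On the other hand, \eqref{Eq:Z} and \eqref{Eq:dphi} bound $|Z|^2+|d\phi|^2$ by a constant multiple of $G^2+z^2+|X|^2+|df|^2$. So \eqref{Eq:Lyapunov} for $(X,f)$ implies \eqref{Eq:Lyapunov} for $(Z,\phi)$.

By \eqref{Eq:dphi}, the critical points of $\phi$ are the points $(0,0,x)\in B$ with $df_x=0$. The Hessian at such a point is
\[
P\,G'(0)\,du^2+2\,dz^2+\Hess_xf.
\]
It is nondegenerate, and its index exceeds that of $x$ by one.

\medskip\noindent\textbf{Step 2: Boundary values.} Already $\partial_-W=\phi^{-1}(-1)$ is a regular level set. For $\partial_+W$ we make the usual adjustment. Take a collar $(-\eta,0]\times\partial_+W$, disjoint from $\partial_-W$, with a coordinate $r$ such that $Z=\partial_r$. Let $\kappa(r)$ be nondecreasing, equal to $0$ near $-\eta$ and to $1$ near $0$, and let $C>\eta+\max\phi$. On the collar, replace $\phi$ by $(1-\kappa)\phi+\kappa\cdot(C+r)$. The derivative of this function along $Z$ is
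\[
(1-\kappa)\,d\phi(Z)+\kappa+\kappa'\cdot(C+r-\phi)>0.
\]
So \eqref{Eq:Lyapunov} persists, the critical points are unchanged, and $\partial_+W$ is now the regular level set of value $C$. \qed

\subsection{Hypersurfaces which are Weinstein up to homotopy}

Theorem \ref{Thm:Main} is now proved. If $\beta$ is only homotopic to a Weinstein form, we can run the homotopy slowly along the tube. Similar interpolations are used in \cite[\S 3.5]{Avdek} and \cite[\S 3.3]{Eliashberg}.

\begin{prop}\label{Prop:Homotopy}
Let $(\Sigma,\beta_s)$, $s\in[0,1]$, be a smooth family of Liouville domains with $\beta_0=\beta$ and $(\Sigma,\beta_1)$ Weinstein. Take $\N$ as in \eqref{Eq:N} with a sufficiently thin collar, and take $T$ large. Then, for a suitable profile, $\lambda$ is homotopic to a Weinstein structure on $W$, through exact cobordism structures which agree on $A$.
\end{prop}

\begin{proof}
Let $X_s$ be the Liouville field of $\beta_s$. On a thin collar the collar coordinate increases along every $X_s$, so every $z\partial_z+X_s$ is outwardly transverse to $S$. Fix a smooth function $g$ on $\R$ which satisfies \eqref{Eq:Profile} and equals $1$ on $(-\infty,-\frac12]$. Fix also a smooth $\sigma:\R\to[0,1]$ which equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-\frac34,\frac34]$. For large $T$ the function $G(u)=g(u/T)$ is a profile, and we may take $\delta=1$. On $B$ set
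\[
\lambda_s=\beta_{s\sigma(u/T)}-z\,du+G\,dz.
\]
Then $\lambda_0=\lambda$, and each $\lambda_s$ extends by $e^t\alpha$ over $A$. Uniformly in $s$ and on $B$,
\[
d\lambda_s=du\wedge dz+d_\Sigma\beta_{s\sigma(u/T)}+O(1/T).
\]
For large $T$ this form is therefore symplectic, with Liouville field
\[
Z_s=G\,\partial_u+z\,\partial_z+X_{s\sigma(u/T)}+O(1/T),
\]
which is outwardly transverse to $(-T,T)\times S$. So each $(W,\lambda_s)$ is an exact cobordism.

Define $\phi$ by \eqref{Eq:phi}, using a positive Morse function $f$ for the Weinstein domain $(\Sigma,\beta_1)$. Where $|u|\leq T/2$, we have $\lambda_1=\beta_1-z\,du+G\,dz$, and Step 1 of Section \ref{Sec:Weinstein} applies. On the rest of $B$ we have $d\phi=G\,du$ with $G=\pm1$, so $d\phi(Z_1)=1+O(1/T)>0$. Step 2 of Section \ref{Sec:Weinstein} then applies unchanged.
\end{proof}

\end{document}
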